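\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\C{\mathbb C}
\def\kg{\mathbf k}\def\Kg{\mathbf K}\def\vg{\mathbf v}
\def\cE{\mathcal E}\def\cK{\mathcal K}\def\cI{\mathcal I}\def\cN{\mathcal N}\def\cT{\mathcal T}
\def\eps{\varepsilon}\def\vt{\vartheta}\def\jf{\mathfrak j}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Exponentially flat edge bands and an exact count of guided modes in a hexagonal graph-like domain}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Subjects:} Spectral Theory, Analysis of PDEs\\

{\bf Abstract:} We study the Neumann Laplacian in the $\delta$-neighbourhood of the honeycomb graph, cut in the zigzag direction. For small $\delta$, Delourme and Fliss found edge bands that are flat up to $O(\sqrt\delta)$. They also showed that each frequency of the $n$-th Dirac gap is guided for at least $2n+1$ positions of the cut, or $2n$ at the Dirac frequency. We first prove, for every thickness and every gap, that the number of such cuts, with multiplicity, equals the number of bands below the gap for a Dirichlet cut, and is at least this number for a Neumann cut. In the $n$-th Dirac gap it is $3n+1$. We then show that the classical zigzag cut has dispersion of exact order $\delta$, and that suitable displacements of the cuts by $O(\delta)$ make the bands exponentially flat. For a family of cuts we compute the exponentially small dispersion curve. This gives the optimal width of the lowest Dirichlet edge band beyond the Dirac point, with its constant. Dirac points are obtained up to any fixed fraction of the cut-off frequency $\pi/(2\delta)$.

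\section{Introduction}

Honeycomb media have conical band crossings, called Dirac points. Their existence is known for Schr\"odinger operators \cite{FW12,BC}, for quantum graphs \cite{KP}, for small obstacles \cite{LLZ} and for high-contrast dielectrics \cite{HLL}. In the tight-binding model of graphene, a zigzag edge carries an exactly flat band of edge states which ends at the Dirac points \cite{Nakada}. Other rational edges are classified in \cite{FFW}, and the persistence of the zigzag states for deep potentials is proved in \cite{FW20}.

Delourme and Fliss \cite{DF} studied these questions in a honeycomb network of channels of width $2\delta$. They solved the limit problem on the graph and transferred the result to small $\delta$ by spectral convergence. In this way they obtained Dirac points near explicit values $\lambda_n^*$, and guided modes of the classical zigzag edge within $O(\sqrt\delta)$ of $\lambda_n^*$. They also found at least $2n+1$ positions of the cut at which a given $\lambda\neq\lambda_n^*$ of the $n$-th gap is guided, and $2n$ positions for $\lambda=\lambda^*_n$ \cite[Theorems 2.1--2.4]{DF}.

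Our first goal is to find the exact number of guiding cuts, without assuming that $\delta$ is small. For Schr\"odinger operators with a dislocation or a moving edge, the spectral flow through a gap equals the number of bands below it \cite{HK,G20,G22}; see \cite{GGV} for discrete models. We adapt the finite-section argument of Hempel and Kohlmann \cite{HK} to a perforated domain, whose topology changes as the cut moves. A separate short argument gives the matching upper bound for Dirichlet cuts.

Our second and main goal is to determine how flat the edge bands are. On the graph they are exactly flat for certain cuts, so the answer depends on the two-dimensional junctions. Junction scattering data describe thin networks up to exponentially small errors \cite{MV,Grieser}. In the physics literature, single-mode acoustic networks are mapped to chiral lattice models \cite{Coutant}, and nearly flat bulk bands of thickened honeycomb networks are studied in \cite{LPDC}. We use these ideas to reduce the problem exactly to the graphene Hamiltonian plus an exponentially small term. One phase condition on the cut then removes the dispersion to all orders in $\delta$. The leading exponential term also cancels, by symmetry. We compute the next one and show that it cannot be tuned away.

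Section~\ref{s:model} describes the model and states the results. Section~\ref{s:bulk} contains the reduction and the study of the periodic operator. Section~\ref{s:edge} treats the guided modes. The constants of the junction are computed in the appendix.

\section{Model problem}\label{s:model}

\subsection{Geometry of the domains}

We keep the notation of \cite{DF}. Let $\vg_1=(\frac{\sqrt3}2,-\frac12)$, $\vg_2=(\frac{\sqrt3}2,\frac12)$, $\Lambda=\Z\vg_1+\Z\vg_2$ and $L=1/\sqrt3$. The graph $\mathcal G$ joins each $A$-point, in $(\frac L2,\frac12)+\Lambda$, to the three nearest $B$-points, in $(-\frac L2,\frac12)+\Lambda$. Thus an $A$-point has a horizontal edge on its left and two oblique edges on its right. For $0<\delta<1/2$, the domain
\[
\Omega_\delta=\{\mathbf x=(x,y)\in\R^2:\ \dist(\mathbf x,\mathcal G)<\delta\}
\]
is the complement of a lattice of hexagons. It is tiled by \emph{junctions}, which are equilateral triangles of side $2\delta$, and by \emph{arms}, which are rectangles of width $2\delta$ and length $L(1-2\delta)$.

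The truncated domain is $\Omega_\delta^t=\Omega_\delta\cap\{x>\alpha(t)\}$, where
\[
\alpha(t)=-L+\tfrac t2\ \text{ on }[0,L],\qquad \alpha(t)=t-\tfrac{3L}2\ \text{ on }[L,2L],\qquad \alpha(t+2L)=\alpha(t)+\tfrac{3L}2 .
\]
The cuts $t$ and $t+2L$ differ by the translation $\vg_2$. The cut $t=0$ is the classical zigzag edge, and $t=L$ is the bearded edge.

\subsection{Mathematical formulation}

Let $A_\delta(\kg)$ be the Neumann Laplacian of $\Omega_\delta$ on functions with $u(\cdot+\vg)=e^{2\pi i\kg\cdot\vg}u$ for $\vg\in\Lambda$. Its eigenvalues, numbered from $1$, are the dispersion surfaces. Let $\Lambda^*$ be the dual lattice and $\Kg=(0,2/3)$. A \emph{Dirac point} is a double eigenvalue $\lambda$ of $A_\delta(\Kg^*)$, $\Kg^*=\pm\Kg$, near which the two surfaces are $\lambda\pm c|\kg-\Kg^*|+o(|\kg-\Kg^*|)$ with $c>0$.

Let $\beta\in[0,1/2]$ and $J\in\{D,N\}$. The operator $J^t_\delta(\beta)$ is the Laplacian of $\Omega^t_\delta$ on functions which satisfy $u(x,y+1)=e^{2\pi i\beta}u(x,y)$ and are square integrable over one period in $y$. It has the Dirichlet ($D$) or Neumann ($N$) condition on the cut, and the Neumann condition elsewhere. Its essential spectrum is
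\[
\Sigma_\delta(\beta)=\bigcup_{k_y=\beta}\sigma(A_\delta(\kg)),
\]
and its eigenfunctions are the \emph{guided modes}. Throughout,
\[
\omega_n^*=\frac{(2n+1)\pi}{2L},\quad \lambda_n^*=(\omega_n^*)^2,\quad r=2\cos\pi\beta,\quad s=r^2,\quad \cI_-=[0,\tfrac13),\quad\cI_+=(\tfrac13,\tfrac12].
\]
Note that $s>1$ on $\cI_-$ and $0\le s<1$ on $\cI_+$.

Given $n\ge0$, we call $(t^*,J,\cI)$ a \emph{flat triple} if $t^*=qL/(2n+1)$ for an integer $0\le q\le 4n+1$, and
\[
(J,\cI)\in\{(N,\cI_+),(D,\cI_-)\}\ \text{ for even }q,\qquad (J,\cI)\in\{(D,\cI_+),(N,\cI_-)\}\ \text{ for odd }q .
\]
These are the flat bands found on the limit graph in \cite[Section 4]{DF}.

\subsection{Main results}

\begin{theorem}[Dirac points and gaps]\label{t:bulk}
Let $0<\theta<1$. There are $\delta_0,c>0$ with the following property. If $\delta<\delta_0$ and $\omega_n^*\le\theta\pi/(2\delta)$, the surfaces $3n+1$ and $3n+2$ meet at Dirac points $(\pm\Kg,\lambda_{n,\delta})$, and
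\begin{gather}
\dist\big(\lambda_{n,\delta},\sigma(A_\delta(\kg))\big)\ge c\,\omega_n^*\dist(\kg,\pm\Kg+\Lambda^*)\quad\text{for all }\kg,\label{nofold}\\
\sqrt{\lambda_{n,\delta}}\,\Big(L-\delta\big(L-\tfrac1{2\pi}\log\tfrac{27}{16}\big)\Big)=(n+\tfrac12)\pi+O\big((n+1)^3\delta^3\big).\label{diracfreq}
\end{gather}
For every $\beta\ne1/3$, the value $\lambda_{n,\delta}$ lies in a gap $I^n_\delta(\beta)$ of $\Sigma_\delta(\beta)$ with exactly $3n+1$ bands below it.
\end{theorem}

\begin{theorem}[Number of guiding cuts]\label{t:count}
Let $0<\delta<1/2$, $\beta\in[0,1/2]$ and $\lambda\in\R\setminus\Sigma_\delta(\beta)$. Let $\cN$ be the number of eigenvalues of $A_\delta(\kg)$ below $\lambda$ when $k_y=\beta$. Then
\[
\sum_{t\in[0,2L)}\dim\ker(D^t_\delta(\beta)-\lambda)\;=\;\cN\;\le\sum_{t\in[0,2L)}\dim\ker(N^t_\delta(\beta)-\lambda).
\]
The same holds if $-\Delta$ is replaced everywhere by $-\rho^{-1}\Delta$, where $\rho>0$ is $\Lambda$-periodic and $\rho^{\pm1}\in L^\infty$.
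\end{theorem}

In the gap $I^n_\delta(\beta)$ we have $\cN=3n+1$, including at the Dirac frequency. The existence of edge states for $-\rho^{-1}\Delta$ is raised as a question in \cite[Section 2.3]{DF}.

\begin{remark}
The $n$ Dirichlet modes beyond the $2n+1$ of \cite{DF} can be seen on the graph. For $0<t<L$, two truncated edges meet at each leftmost $B$-point. Take $\pm\sin(\sqrt\lambda X)$ on these two edges, where $X$ is the distance to that point, and $0$ elsewhere. This is an eigenfunction when $\sqrt\lambda(L-t)\in\pi\Z$, which happens for $n$ values of $t$.
\end{remark}

In the remaining statements, $n$ is fixed and $\delta\to0$.

\begin{theorem}[The classical cut]\label{t:zigzag}
Locally uniformly in $\beta\in\cI_+$, the operator $N^0_\delta(\beta)$ has an eigenvalue
\[
\lambda_{n,\delta}+2\delta\lambda_n^*\,\frac{1-s}{2+s}+O(\delta^2).
\]
Locally uniformly in $\beta\in\cI_-$, the operator $D^0_\delta(\beta)$ has an eigenvalue
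\[
\lambda_{n,\delta}+\delta\lambda_n^*(1-s^{-1})(d_0-d_1s)+O(\delta^2),
\]
where $d_0\in\R$ and $d_1>0$ are absolute constants.
\end{theorem}

So the bound $O(\sqrt\delta)$ of \cite{DF} improves to $O(\delta)$, and no further if the cut stays at $t=0$. A small displacement of the cut does much better.

\begin{theorem}[Exponentially flat bands]\label{t:flat}
Let $(t^*,J,\cI)$ be a flat triple other than $(0,D,\cI_-)$. There are $c>0$ and cuts $t_\delta=t^*+O(\delta)$, independent of $\beta$, with the following property. For small $\delta$ and all $\beta\in\cI$ with $|\beta-\frac13|\ge e^{-c/\delta}$, the operator $J^{t_\delta}_\delta(\beta)$ has an eigenvalue $\lambda(\beta)\in I^n_\delta(\beta)$ with
\[
|\lambda(\beta)-\lambda_{n,\delta}|\le e^{-2c/\delta}.
\]
For the Neumann zigzag and bearded edges, the cuts are respectively
\[
t_\delta=-(2-\sqrt2)L\delta+O(\delta^3)\qquad\text{and}\qquad t_\delta=L+(2-\sqrt2)L\delta+O(\delta^3).
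\]
\end{theorem}

The next theorem gives the exact size of the remaining dispersion, uniformly up to the Dirac point. It applies to $J=D$ for all $n\ge0$, and to $J=N$ for all $n\ge1$. Put
\[
\varpi_\delta=\frac{128\sqrt3}{81\pi}\,e^{\pi/\sqrt3}\;\delta\,e^{-\pi/(\sqrt3\,\delta)} .
\]

\begin{theorem}[The dispersion curve]\label{t:sharp}
Let $(t^*,J,\cI_+)$ be a flat triple with $L\le t^*<3L/2$, and let $\nu=(t^*-L)/(3L)$. Put $\cT_\delta=[L,L+L\delta/2]$ if $t^*=L$, and $\cT_\delta=[t^*-\sqrt\delta,t^*+\sqrt\delta]$ otherwise. There is a continuous function $\eta_\delta$ on $\cT_\delta$ such that, for all $t\in\cT_\delta$ and all $\beta\in\cI_+$, the operator $J^t_\delta(\beta)$ has in $I^n_\delta(\beta)$ the eigenvalue
\begin{equation}\label{curve}
\lambda_{n,\delta}+\lambda_n^*\,\frac{1-s}{1-\nu(1-s)}\Big(\eta_\delta(t)+s\,\varpi_\delta+o\big(|\eta_\delta(t)|+\varpi_\delta\big)\Big),
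\end{equation}
uniformly in $t$ and $\beta$. At the two ends of $\cT_\delta$, the values of $\eta_\delta$ have opposite signs and modulus at least $c\delta$. In particular the width of this band is comparable to $|\eta_\delta(t)|+\varpi_\delta$, and its infimum over $\cT_\delta$ is comparable to $\varpi_\delta$.
\end{theorem}

In the lowest gap, Theorem~\ref{t:count} turns this into an optimum over all cuts.

\begin{corollary}\label{c:opt}
Consider all cuts $t$ and all functions $\lambda(\cdot)$ on $\cI_+$ such that $\lambda(\beta)\in I^0_\delta(\beta)$ is an eigenvalue of $D^t_\delta(\beta)$ for every $\beta$. The infimum of the widths $\sup\lambda-\inf\lambda$ equals
\[
\Big(\frac{8\sqrt3\,\pi}{27}\,e^{\pi/\sqrt3}+o(1)\Big)\,\delta\,e^{-\pi/(\sqrt3\,\delta)} .
\]
\end{corollary}

\begin{remark}
Optimality over all cuts is proved only in the setting of Corollary~\ref{c:opt}. The triple $(0,D,\cI_-)$ leads to two phase conditions instead of one, and for it we prove only Theorem~\ref{t:zigzag}. We do not discuss which gaps are open for large $\delta$, nor the edges of modified thickness also considered in \cite{DF}.
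\end{remark}

\section{Spectrum of the periodic operator (proof of Theorem~\ref{t:bulk})}\label{s:bulk}

We divide lengths by $h=2\delta/\pi$. The junctions become copies of an equilateral triangle $T$ of side $\pi$, and the arms become $(0,R)\times(0,\pi)$. The equation is $-\Delta u=\kappa^2u$, where
\[
R=\frac{\pi L}{2\delta}-\pi L,\qquad \kappa=h\sqrt\lambda .
\]
Fix $\theta'\in(\theta,1)$ and let $0\le\kappa\le\theta'$. The forms below extend holomorphically to nearby complex $\kappa$, and ${}^{\sf T}$ denotes transposition.

\subsection{The junction}

Number the sides of $T$ counterclockwise by $j\in\Z/3\Z$. In the arm attached to side $j$, let $X$ be the distance to that side and $Y\in(0,\pi)$ the counterclockwise arclength. Put $e_0=\pi^{-1/2}$, and $e_m=\sqrt{2/\pi}\cos mY$, $\gamma_m=\sqrt{m^2-\kappa^2}$ for $m\ge1$. For $u\in H^1(T)$, let $u_{j,m}$ be the coefficient of $e_m$ in the trace on side $j$. Define
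\begin{equation}\label{jform}
\jf(u)=\int_T\big(|\nabla u|^2-\kappa^2|u|^2\big)+\sum_j\sum_{m\ge1}\gamma_m|u_{j,m}|^2,\qquad \sigma u=\sum_ju_{j,0}.
\end{equation}
The form $\jf$ is bounded on $H^1(T)$ by the trace theorem.

\begin{lemma}\label{l:junction}
The form $\jf$ is coercive on $\ker\sigma$. For $f\in\C^3$, let $\cE f$ minimise $\jf$ under the constraints $u_{j,0}=f_j$. Then
\[
\jf(\cE f)=b\sum_j|f_j|^2-\frac{a+b}3\Big|\sum_jf_j\Big|^2 ,
\]
where $\cE,a,b$ are analytic in $\kappa^2$, $b>0$, and $a>0$ for $\kappa>0$. Moreover,
\[
\cE(1,1,1)=\pi^{-1/2}+O(\kappa^2),\qquad a=\ell_0\kappa^2+O(\kappa^4),\qquad \ell_0=\frac{|T|}{3\pi}=\frac{\pi L}4 .
\]
\end{lemma}

\begin{proof}
Centre $T$ at the origin. If $\sigma u=0$, then $\int_{\partial T}u=0$, so $2\int_Tu=-\int_T\mathbf x\cdot\nabla u$. We have $\int_T|\mathbf x|^2=\pi^2|T|/12$, and the first positive Neumann eigenvalue of $T$ is Lam\'e's value $16/9$. Therefore
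\[
\|u\|^2\le\Big(\frac9{16}+\frac{\pi^2}{48}\Big)\|\nabla u\|^2\le\frac45\|\nabla u\|^2 .
\]
This gives coercivity, and hence analyticity. The form $\jf(\cE f)$ is invariant under permutations of the $f_j$, so it has the stated shape. Coercivity gives $b>0$, and $\jf(1)=-\kappa^2|T|$ gives $a>0$. At $\kappa=0$ the minimiser for $(1,1,1)$ is constant, which gives the expansions.
\end{proof}

Let $\ell_1=1/b(0)$. Lemma~\ref{l:const} gives $\ell_1=\ell_0+\frac14\log\frac{27}{16}=0.584\ldots$. Put
\[
\vt_0=\arctan(a/\kappa),\qquad\vt_1=\arctan(\kappa/b),\qquad \phi(X)=\sin(\kappa X+\vt_1).
\]
Then $\vt_i\in[0,\pi/2)$ and $\vt_i=\kappa\ell_i+O(\kappa^3)$. Extend $u=\cE f$ to three half-strips by
\[
w_j(X)e_0+\sum_{m\ge1}u_{j,m}e^{-\gamma_mX}e_m,\qquad w_j(0)=f_j .
\]
By Lemma~\ref{l:junction}, this solves the Helmholtz equation with Neumann conditions exactly when
\begin{equation}\label{accept}
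w_j=c\cos(\kappa X+\vt_0)+c_j\phi(X)\quad\text{with }c_0+c_1+c_2=0 .
\end{equation}
In that case we say that the junction \emph{accepts} the profiles $w_j$.

\subsection{Reduction to the vertices}

Put
\[
\Phi=\kappa R+\vt_0+\vt_1,\qquad\Theta=\kappa R+2\vt_1,\qquad E=\frac{3\cos\Phi}{\cos(\vt_1-\vt_0)} .
\]
The addition formulas give
\begin{equation}\label{key}
\phi(R-X)+\frac E3\,\phi(X)=\frac{\sin\Theta}{\cos(\vt_1-\vt_0)}\cos(\kappa X+\vt_0).
\end{equation}
Since $\Phi'=R+O(1)$, there is a unique $\kappa_n$ with $\Phi(\kappa_n)=(n+\frac12)\pi$, and $\kappa_n=h\omega_n^*(1+O(\delta))$. Near $\kappa_n$ we use $E$ as the spectral parameter, in a small fixed complex disc $|E|\le E_0$. In this disc $|\kappa|\asymp\kappa_n$, $|\sin\Theta|\asymp1$ and $|d\lambda/dE|\asymp\omega_n^*$. For real $E$ we have $n\pi<\Theta<(n+1)\pi$. For fixed $n$,
\begin{equation}\label{dE}
\frac{d\lambda}{dE}=(-1)^{n+1}\frac{2\omega_n^*}{3L}\big(1+O(\delta+|E|)\big).
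\end{equation}
Let $\eps=e^{-\gamma_1(\kappa_n)R}\le e^{-c/\delta}$. Since $\gamma_m\ge m\gamma_1$ for real $\kappa$, we have $|e^{-\gamma_mR}|\le C\eps^m$ in the disc. Finally, let $H$ be the adjacency matrix of $\mathcal G$ and $d(v,v')$ the graph distance.

\begin{proposition}\label{p:red}
For small $\delta$ there is a matrix $M=E-H+W(E)$, indexed by the vertices, with the following properties.
\begin{enumerate}
\item It is holomorphic in $E$, real symmetric for real $E$, and invariant under the isometries of $\mathcal G$. Moreover $|W_{vv'}|\le C\eps\,20^{-d(v,v')}$.
\item For real $E$, its $2\times2$ Bloch matrix $M(\kg)$ satisfies $\ker M(\kg)\simeq\ker(A_\delta(\kg)-\lambda)$.
\item The number of eigenvalues of $A_\delta(\kg)$ below $\lambda$ is $3n$ plus the number of negative eigenvalues of $(-1)^nM(\kg)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each arm, minimise $\int|\nabla u|^2-\kappa^2|u|^2$ over the modes $m\ge1$ with given end values. This changes neither the kernel nor the Morse index. The remaining unknowns are the restrictions $U=(U_v)$ to the junctions and the coefficients $w_e\in H^1(0,R)$ of $e_0$, whose end values match those of $U$. The form becomes
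\[
Q=\sum_v\jf(U_v)+\sum_e\int_0^R\big(|w_e'|^2-\kappa^2|w_e|^2\big)+V(U).
\]
An arm with end coefficients $f_m,f'_m$ contributes to $V$ the term
\begin{multline}\label{V}
\sum_{m\ge1}\gamma_m\Big[(\coth\gamma_mR-1)(|f_m|^2+|f'_m|^2)-\frac{2(-1)^m}{\sinh\gamma_mR}\re f_m\overline{f'_m}\Big]\\
=4\gamma_1e^{-\gamma_1R}\re f_1\overline{f'_1}+O(\eps^2).
\end{multline}
The sign $(-1)^m$ appears because the two ends have opposite orientations. Note that $V$ does not see functions which are constant on a junction.

Write $Q=Q_0+V-\frac{a+b}3\sum_v|\sigma U_v|^2$. Decompose $U_v=U_v^0+\cE f_v$, where $U_v^0$ has mean zero on each side. By Lemma~\ref{l:junction},
\[
Q_0=\sum_v\jf(U_v^0)+\sum_e\Big(\int_0^R\big(|w_e'|^2-\kappa^2|w_e|^2\big)+b|w_e(0)|^2+b|w_e(R)|^2\Big).
\]
The arms are now decoupled Robin problems. Each has index $\lfloor\Theta/\pi\rfloor=n$, by Sturm's theorem. Its Green function is $\phi(X)\phi(R-X')/(\kappa\sin\Theta)$ for $X\le X'$. The values at equal and at opposite ends are
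\[
g_1=\frac{\phi(0)\phi(R)}{\kappa\sin\Theta}=O(1),\qquad g_2=\frac{\phi(0)^2}{\kappa\sin\Theta},\quad |g_2|\asymp|\kappa| .
\]
By \eqref{key} at $X=0$, we have $g_1+Eg_2/3=1/(a+b)$.

Let $\cK$ map sources on the junctions to the $U$-component of the solution for $Q_0$. It is bounded and couples only equal or adjacent junctions. Its diagonal block is $G_0+g_1\cE\cE^{\sf T}$, where $G_0$ inverts $\jf$ on functions with mean zero on each side. The operator $P=\cK\sigma^{\sf T}$ is given by
\begin{equation}\label{P}
(P\xi)_v=g_1\xi_v\,\cE(1,1,1)+g_2\,\cE(\xi_{v_0},\xi_{v_1},\xi_{v_2}),
\end{equation}
where the $v_j$ are the neighbours of $v$. In particular $(P\xi)_v$ is constant up to $O(\kappa)$, and $\sigma P=3g_1+g_2H$.

Since $\cK V=O(\eps)$, the forms $Q_0+\mu V$, $0\le\mu\le1$, are invertible. They all have index $3n$ in each Bloch fibre. The block form
\[
\begin{pmatrix}Q_0+V&\sigma^{\sf T}\\ \sigma&3/(a+b)\end{pmatrix}
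\]
has two Schur complements. One is $Q$. The other is
\[
\frac3{a+b}-\sigma(1+\cK V)^{-1}P=g_2(E-H+W),
\]
where
\begin{equation}\label{W}
g_2W=P^{\sf T}VP-(VP)^{\sf T}(1+\cK V)^{-1}\cK\,VP .
\end{equation}
As $g_2$ has sign $(-1)^n$, this proves 2 and 3. Since $V$ does not see constants, $VP=O(\kappa\eps)$ and $P^{\sf T}VP=O(\kappa^2\eps)$. All factors have finite range, so the Neumann series gives the bound on $W_{vv'}$. Every step commutes with isometries and with complex conjugation.
\end{proof}

\subsection{Proof of Theorem~\ref{t:bulk}}

Use the basis given by $e^{2\pi i\kg\cdot v}$ on each sublattice. Reality and central symmetry give
\[
M(\kg)=\begin{pmatrix}\mathsf d&-\mathsf m\\-\overline{\mathsf m}&\mathsf d\end{pmatrix},\qquad \mathsf d=E+O(\eps),\qquad \mathsf m=\sum_je^{2\pi i\kg\cdot\mathbf e_j}+O(\eps).
\]
Here the $\mathbf e_j$ are the edges issuing from an $A$-point, and the errors hold in $C^2$ with respect to $(E,\kg)$. The functions $\mathsf d$ and $|\mathsf m|$ are even and $\Lambda^*$-periodic in $\kg$.

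Rotation by $2\pi/3$ fixes $\Kg$ modulo $\Lambda^*$. Rotating $\kg$ about $\Kg$ therefore preserves $\mathsf d$ and multiplies $\mathsf m$ by a primitive cube root of unity. Hence $\mathsf m(E,\Kg)=0$, $\nabla_\kg\mathsf d(E,\Kg)=0$, and
\[
|\mathsf m|=c(E)|\kg-\Kg|+O(|\kg-\Kg|^2).
\]
The leading term of $\mathsf m$ vanishes only on $\pm\Kg+\Lambda^*$, with invertible differential. So $c(E)\asymp1$ and $|\mathsf m|\asymp\dist(\kg,\pm\Kg+\Lambda^*)$.

Let $E_D=O(\eps)$ be the zero of $\mathsf d(\cdot,\Kg)$, and define $\lambda_{n,\delta}=\lambda(E_D)$. The eigenvalues with $|E|\le E_0$ are the solutions of $\mathsf d\pm|\mathsf m|=0$. Both left sides increase with $E$, with slope $1+O(\eps)$. At $E=E_D$ we have $|\mathsf d|\le C\eps\dist(\kg,\pm\Kg+\Lambda^*)$. This gives the double eigenvalue, the cones and \eqref{nofold}.

For $\kg\notin\pm\Kg+\Lambda^*$ we have $\det M(\kg)<0$ at $E_D$. So exactly $3n+1$ eigenvalues lie below $\lambda_{n,\delta}$. The points of $\pm\Kg+\Lambda^*$ have $k_y\in\pm\frac13+\Z$, which gives the gaps. Finally, \eqref{diracfreq} follows from $\Phi=\kappa(R+\ell_0+\ell_1)+O(\kappa^3)$. \qed

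\section{Guided modes in the truncated domains}\label{s:edge}

From now on, functions are $\beta$-quasi-periodic in $y$. Integrals and sums are taken over one period in $y$.

\subsection{Proof of Theorem~\ref{t:count}}

Here we use the original variables and label cuts by their abscissa $\alpha$, whose period is $\mathsf p=\sqrt3/2$. Let $m^J(\alpha)$ be the multiplicity of $\lambda$ for the cut $\alpha$, and put
\[
q_\lambda(u,v)=\int\nabla u\cdot\nabla\bar v-\lambda\rho u\bar v .
\]

\begin{lemma}\label{l:decay}
Let $\lambda'$ be close to $\lambda$. Let $u\in H^1$ solve the equation at $\lambda'$ in $\Omega_\delta\cap\{\alpha<x<\alpha'\}$, with Neumann conditions on $\partial\Omega_\delta$, where $\alpha'\le\infty$. Then
\[
\|e^{c\min(x-\alpha,\alpha'-x)}u\|_{H^1}\le C\|u\|_{H^1},
\]
with $c,C>0$ independent of $\alpha,\alpha',\lambda'$.
\end{lemma}

\begin{proof}
This is the Combes--Thomas argument. On the uncut domain, $q_{\lambda'}$ is an isomorphism from $H^1$ to its dual. It remains so after conjugation by $e^\varphi$, if $\varphi(x)$ is bounded and has a small Lipschitz constant. Apply this to $\chi u$, where the cut-off $\chi(x)$ vanishes near the two ends. The resulting source is supported near the ends.
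\end{proof}

\begin{lemma}\label{l:mosco}
(i) The form domain for the cut $\alpha$ has a dense subspace consisting of restrictions of $H^1$ functions on $\Omega_\delta$ which are admissible for all nearby cuts.

(ii) Let $\alpha_j\to\alpha$, and let $u_j$ be bounded in the form domains of the cuts $\alpha_j$. After extension by zero, a subsequence converges in $L^2_{\rm loc}(\R^2)$, with weakly convergent gradients, to an element of the form domain of $\alpha$.
\end{lemma}

\begin{proof}
No side of a hexagon is vertical. So the line $x=\alpha$ meets $\partial\Omega_\delta$ in finitely many points per period. Points have zero capacity, so functions vanishing near these points are dense. Such a function can be extended across the line by reflection, or, in the Dirichlet case, approximated by functions vanishing near the line. This proves (i).

A point of $\Omega_\delta$ is at distance less than $\delta$ from at most one hexagon, and it lies in the outer half-plane of one of its sides. It is therefore the vertex of a sector in $\Omega_\delta$, of radius $\delta$ and angle $\pi/6$, which lies to its right. The truncated domains thus satisfy a uniform cone condition, and $H^1\subset L^4$ uniformly. So no $L^2$ mass concentrates at the cut, and Rellich's theorem gives (ii).
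\end{proof}

\paragraph{Step 1. The upper bound.}
Take Dirichlet eigenfunctions $u_1,\dots,u_k$ for cuts in $[0,\mathsf p)$, those with the same cut being linearly independent. Extend them by zero. Of any two translates of these functions by multiples of $\vg_2$, the one whose cut is further right is a test function for the other. Hence $q_\lambda$ vanishes on every such pair.

For $|z|=1$, the functions
\[
\hat u_i(z)=\sum_{j\in\Z}z^ju_i(\cdot+j\vg_2)
\]
belong to one Bloch fibre with $k_y=\beta$, and the fibre form $q_\lambda$ vanishes on their span. This form is positive definite on a subspace of codimension $\cN$. So the span has dimension at most $\cN$.

On the cell $0<x<\mathsf p$ only the terms $j\ge0$ contribute. By Lemma~\ref{l:decay}, the restrictions of the $\hat u_i$ to this cell are holomorphic near $|z|\le1$. At $z=0$ they are the restrictions of the $u_i$, and these are linearly independent. Indeed, in a vanishing combination, the part belonging to the leftmost cut vanishes on an open set, and so it is zero by unique continuation. The holomorphic function $\det(\langle\hat u_i(z),\hat u_j(0)\rangle)$ is thus non-zero at some point with $|z|=1$. Hence $k\le\cN$.

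\paragraph{Step 2. Finite sections.}
Step 1 also applies to the domains $\Omega_\delta\cap\{x<\alpha'\}$. So we can fix $\alpha'$ such that $\lambda$ is not a Dirichlet eigenvalue of this left half-domain. Consider the section $\alpha<x<\alpha'+l\mathsf p$, with condition $J$ on the left and Dirichlet on the right. Let $n_l(\alpha)$ be its number of eigenvalues below $\lambda$. By Lemma~\ref{l:mosco} and the min-max principle, its eigenvalues are continuous in $\alpha$. For fixed $\alpha$,
\begin{equation}\label{ids}
n_l(\alpha)=l\cN+O(1)\qquad(l\to\infty).
\end{equation}
To see this, take $\eta>0$ with $[\lambda-\eta,\lambda+\eta]\cap\Sigma_\delta(\beta)=\emptyset$. The problem with period $l\vg_2$ has exactly $l\cN$ eigenvalues below $\lambda\pm\eta$. Choose $\chi_0^2+\chi_1^2=1$ with $|\nabla\chi_0|^2+|\nabla\chi_1|^2\le\eta$, where $\chi_0$ vanishes near the ends and $\chi_1$ is supported within a bounded distance of them. Then
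\[
q_{\lambda'}(u,u)\ge q_{\lambda'+\eta}(\chi_0u,\chi_0u)+q_{\lambda'+\eta}(\chi_1u,\chi_1u).
\]
The function $\chi_0u$ is admissible for both problems, and the last term has bounded index. Apply this to the section with $\lambda'=\lambda$, and to the periodic problem with $\lambda'=\lambda-\eta$. This gives \eqref{ids}.

\paragraph{Step 3. The lower bound.}
Fix $\alpha$. Decrease $\eta$ so that $[\lambda-\eta,\lambda+\eta]$ contains no eigenvalue of the left half-domain, and none of the cut $\alpha$ except possibly $\lambda$. Take normalised eigenfunctions of sections with $\alpha_j\to\alpha$, $l_j\to\infty$ and eigenvalues in this interval. By Lemma~\ref{l:decay}, their mass stays near the two ends. A non-zero limit at the right end would be an eigenfunction of the left half-domain. So, by Lemma~\ref{l:mosco}, a subsequence converges in $L^2$ to a normalised eigenfunction of the cut $\alpha$, with eigenvalue $\lambda$. Orthogonality passes to the limit.

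It follows that, for large $l$ and cuts in a fixed neighbourhood of $\alpha$, the section does not have the eigenvalue $\lambda-\eta$ and has at most $m^J(\alpha)$ eigenvalues in $[\lambda-\eta,\lambda]$. By continuity of the eigenvalues, $n_l$ oscillates by at most $m^J(\alpha)$ on that neighbourhood.

We may assume that the sum $S$ of $m^J$ over a period is finite. Choose $\alpha_0$ with $m^J(\alpha_0)=0$, and cover $[\alpha_0-\mathsf p,\alpha_0]$ by finitely many such neighbourhoods. For all large $l$,
\[
n_{l+1}(\alpha_0)-n_l(\alpha_0)=n_l(\alpha_0-\mathsf p)-n_l(\alpha_0)\le S .
\]
By \eqref{ids}, $\cN\le S$. \qed

\subsection{End pieces and one-mode solutions}

We return to the scaled variables and fix $n$, so that $\kappa\asymp\delta$.

An \emph{end piece} is a bounded polygon $Z$ attached to an arm along one side, its mouth. Define a form as in \eqref{jform}, with the mouth as the only side. For small $\kappa$ it is coercive on functions with mean zero on the mouth, by Poincar\'e's inequality. Let $b_Z$ be its minimum when the coefficient of $e_0$ is $1$. As for the junction, $Z$ accepts the profiles with $w'(0)=b_Zw(0)$. With pure Neumann conditions, $b_Z=-\kappa^2|Z|/\pi+O(\kappa^4)$. With a Dirichlet part, $b_Z=b_Z(0)+O(\kappa^2)$ and $b_Z(0)>0$. The accepted profiles are respectively the multiples of
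\begin{equation}\label{ends}
\cos\big(\kappa X+\kappa|Z|/\pi+O(\kappa^3)\big),\qquad \sin\big(\kappa X+\kappa/b_Z(0)+O(\kappa^3)\big).
\end{equation}
The phases depend continuously on the polygon under bi-Lipschitz deformations. A cut across a horizontal arm needs no end piece. We use three other terminations.

\smallskip\noindent(a) A cut across an oblique arm leaves a right triangle whose shape does not depend on $t$.

\smallskip\noindent(b) For $t=L+(2-\mu)L\delta$, $1<\mu\le2$, a complete horizontal arm is closed by a trapezoid $Z_\mu$. Its bases are $\pi$ and $\mu\pi$, its height is $2\ell_0(\mu-1)$, and its area is $(\mu^2-1)\pi\ell_0$. For a Dirichlet cut,
\[
2\ell_0\log\mu\le1/b_{Z_\mu}(0)\le2\ell_0(\mu-1).
\]
The first bound uses test functions of $x$ alone, and the second uses the horizontal segments issuing from the mouth. Since $\ell_0<\ell_1<2\ell_0\log2=0.628\ldots$, we get
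\begin{equation}\label{sign}
b_{Z_{3/2}}(0)>b(0)>b_{Z_2}(0).
\end{equation}

\noindent(c) For $t=-(2-\mu)L\delta$, $1<\mu\le2$, the cut removes the horizontal arm of an $A$-junction together with a copy of $Z_\mu$. What remains is a \emph{bend} joining two oblique arms. We split functions into even and odd parts about its horizontal axis. Half of the bend is then an end piece, with mouth at $X=\pi$ and area $\pi^2+(|T|-|Z_\mu|)/2$. For a Neumann cut, the accepted even profile is
\begin{equation}\label{bend}
\cos\big(\kappa X+\tfrac12(4-\mu^2)\ell_0\kappa+O(\kappa^3)\big).
\end{equation}

A \emph{one-mode solution} is a non-zero, square-summable family of solutions of $w''+\kappa^2w=0$ on the arms which is accepted by all junctions and terminations.

\begin{lemma}\label{l:glue}
Suppose that all arms have length at least $c_0R$, and that a one-mode solution exists for some real $|E|\le E_0$. Then $\dist(\lambda(E),\sigma(J^t_\delta(\beta)))\le Ce^{-c/\delta}$, uniformly in $\beta$.
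\end{lemma}

\begin{proof}
We use the usual gluing construction \cite{Grieser}. Each junction or end piece carries a local solution with the given profiles, whose norm there is bounded by $C\max|w_e|$. Cut off its decaying modes near the middle of each arm, by a function of $X$. The resulting function $u$ lies in the domain of the operator. We have $\|u\|^2\ge c\sum_e\sup|w_e|^2$, and therefore $\|(\Delta+\kappa^2)u\|\le Ce^{-cR}\|u\|$. The spectral theorem concludes.
\end{proof}

Given amplitudes $\xi_v$, put on the arm from $v$ to $v'$ the profile
\begin{equation}\label{profile}
\xi_v\,\phi(R-X)+\xi_{v'}\,\phi(X).
\end{equation}
By \eqref{accept} and \eqref{key}, the junction $v$ accepts these profiles exactly when $(H\xi)_v=E\xi_v$. The addition formulas also show that \eqref{profile} is a multiple of $\sin(\kappa X+\vt)$ exactly when
\begin{equation}\label{tau}
\xi_v=\tau(\vt)\,\xi_{v'},\qquad\tau(\vt)=\frac{\sin(\vt-\vt_1)}{\sin(\kappa R+\vt_1+\vt)}.
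\end{equation}

Label the vertical columns of vertices $A_0,B_0,A_1,B_1,\dots$ from left to right, and factor $e^{2\pi i\beta y}$ out of $\xi$. Then
\[
(H\xi)_{A_j}=\xi_{B_{j-1}}+r\xi_{B_j},\qquad(H\xi)_{B_j}=r\xi_{A_j}+\xi_{A_{j+1}} .
\]
If $r<1$ and the chain starts at $A_0$, then $H$ has the unit null vector $\psi_{A_j}=\sqrt{1-s}\,(-r)^j$, $\psi_{B_j}=0$. If $r>1$ and the chain starts at $B_0$, it has the unit null vector $\psi_{B_j}=\sqrt{1-1/s}\,(-r)^{-j}$, $\psi_{A_j}=0$. In both cases the inverse of $H$ on $\psi^\perp$ has norm at most $|1-r|^{-1}$ and exchanges the two sublattices. If $\mathsf B$ is small and symmetric, $\mathsf B-H$ has a kernel exactly when
\begin{equation}\label{LS}
\psi^{\sf T}\mathsf B\psi-(\mathsf B\psi)^{\sf T}(\mathsf B-H)_\perp^{-1}\mathsf B\psi=0,
\end{equation}
where $\perp$ denotes compression to $\psi^\perp$.

\subsection{Proof of Theorem~\ref{t:zigzag}}

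The termination is the bend with $\mu=2$. Let $\sin(\kappa X+\vt_{\rm ev})$ and $\sin(\kappa X+\vt_{\rm odd})$ be its even and odd profiles, and let $\tau_{\rm ev},\tau_{\rm odd}$ be the corresponding values in \eqref{tau}. Use \eqref{profile} on the two arms of the bend, with amplitudes $\xi_{A_0}\pm\xi'$ at the bend and $e^{\pm i\pi\beta}\xi_{B_0}$ at the other ends. The odd part is accepted if $\xi'=i\tau_{\rm odd}\sin(\pi\beta)\xi_{B_0}$. The conditions for the even part and for the junction $B_0$ then read
\begin{equation}\label{twoport}
\frac2{\tau_{\rm ev}}\,\xi_{A_0}=r\xi_{B_0},\qquad\Big(E-\frac{4-s}2\tau_{\rm odd}\Big)\xi_{B_0}=r\xi_{A_0}+\xi_{A_1}.
\end{equation}
We look for $E=O(\delta)$. By \eqref{ends}, $\tau_{\rm odd}=O(\delta)$.

For $J=N$, \eqref{bend} gives $\vt_{\rm ev}=\pi/2+O(\kappa^3)$, so that $1/\tau_{\rm ev}=E/3+(-1)^n\kappa\ell_0+O(\delta^2)$. Equation \eqref{LS} becomes
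\[
E+(1-s)\big(-E/3+2(-1)^n\kappa\ell_0\big)+O(\delta^2)=0 .
\]

For $J=D$, \eqref{ends} gives $\vt_\bullet=\kappa\ell_\bullet+O(\kappa^3)$ for $\bullet={\rm ev},{\rm odd}$. Moreover $\ell_{\rm ev}>\ell_{\rm odd}$. Indeed, the odd problem has an additional Dirichlet segment, and equal minima would give a non-zero harmonic function with zero Cauchy data on that segment. Eliminating $\xi_{A_0}$ from \eqref{twoport} leaves a chain starting at $B_0$, and \eqref{LS} becomes
\[
E-\tfrac12(-1)^n\kappa\,(1-1/s)\big[s(\ell_{\rm ev}-\ell_1)+(4-s)(\ell_{\rm odd}-\ell_1)\big]+O(\delta^2)=0 .
\]

Each equation has a real root, by the intermediate value theorem. Lemma~\ref{l:glue} and \eqref{dE} give the two formulas, with $d_1=2(\ell_{\rm ev}-\ell_{\rm odd})/(3\pi L)$. By \eqref{nofold}, these points of the spectrum lie in the gap, so they are eigenvalues. \qed

\subsection{Proof of Theorem~\ref{t:flat}}

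Take $E=0$, so that $\phi(R-X)=(-1)^n\cos(\kappa X+\vt_0)$. Call \emph{active} the $A$-points if $\cI=\cI_+$, and the $B$-points if $\cI=\cI_-$. On the $j$-th active column put $\xi=(-r)^j$ in the first case and $\xi=(-r)^{-j}$ in the second. Put $\xi=0$ on the other columns. The profiles \eqref{profile} are square summable, and they are accepted by every junction with three complete arms. It remains to choose the cut.

\emph{The case $t^*\notin\{0,L\}$.} Each leftmost junction has one horizontal or two oblique truncated arms, of some length $\ell$. If it is active, put $\xi_v\phi(R-X)$ on them. If not, put on them equal multiples of $\phi(X)$, chosen so that \eqref{accept} holds. By \eqref{ends}, the far ends accept these profiles if
\[
\kappa_n\ell+O(\kappa_n)\in\pi\Z\quad\text{for (active, $N$) and (inactive, $D$)},
\]
and if this quantity lies in $\frac\pi2+\pi\Z$ in the other two cases. The term $O(\kappa_n)$ depends neither on $\ell$ nor on $\beta$. Up to $O(\delta)$, $\kappa_n\ell$ equals $\omega_n^*(2L-t)$ for horizontal arms and $\omega_n^*(L-t)$ for oblique arms. Since $\omega_n^*t^*=q\pi/2$, the condition holds at $t^*$ up to $O(\delta)$, by the definition of a flat triple. So it holds exactly at some $t_\delta=t^*+O(\delta)$.

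\emph{The case $t^*=L$.} A trapezoid $Z_\mu$ takes the place of each leftmost $B$-junction. For $J=N$ this vertex is active, and we need $b_{Z_\mu}=-a$. This reads $\mu^2-1=1+O(\kappa^2)$, and it has a solution $\mu=\sqrt2+O(\delta^2)$. For $J=D$ the vertex is inactive, and we need $b_{Z_\mu}=b$. By \eqref{sign} there is a solution in $(3/2,2)$.

\emph{The case $t^*=0$, $J=N$.} A bend takes the place of each leftmost $A$-junction, which is active. The profiles on its two arms are equal. By \eqref{bend} we need $\frac12(4-\mu^2)=1+O(\kappa^2)$, so again $\mu=\sqrt2+O(\delta^2)$.

In every case we have a one-mode solution for all $\beta\in\cI$. Since $E_D=O(\eps)$, Lemma~\ref{l:glue} gives a point of the spectrum within $e^{-2c/\delta}$ of $\lambda_{n,\delta}$, for some $c>0$. By \eqref{nofold}, it lies in $I^n_\delta(\beta)$ when $|\beta-\frac13|\ge e^{-c/\delta}$. \qed

\subsection{Proof of Theorem~\ref{t:sharp}}

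\paragraph{Step 1. Reduction on the half-domain.}
Each junction of the column $A_0$ has a terminal horizontal arm. If $t^*>L$, this arm is cut straight, at a length $\ell\in[R/2,R]$. If $t^*=L$, it is complete and closed by $Z_\mu$ with $\mu\in[3/2,2]$. Its far end accepts $\sin(\kappa(R-X)+\vt)$, where $X$ is measured from $A_0$ and
\[
\vt=\kappa(\ell-R),\qquad\vt=\kappa(\ell-R)+\frac\pi2,\qquad\vt=\arctan(\kappa/b_{Z_\mu})
\]
for a straight Dirichlet cut, a straight Neumann cut and the trapezoid respectively. Write
\[
\tau=\tau(\vt)=\tau_0+\tau_1E+O(E^2).
\]
Uniformly on $\cT_\delta$ we have $\tau_0\to0$. Since $d\kappa/dE\sim(-1)^{n+1}/(3R)$, we also have $\tau_1\to\nu$. The function $\tau_0$ is continuous in $t$. At the ends of $\cT_\delta$ it has opposite signs and modulus at least $c\delta$; for the trapezoid this is \eqref{sign}. Put
\[
\varsigma=\eps+|\tau_0|^{1/2}.
\]

We repeat the proof of Proposition~\ref{p:red}, decreasing $E_0$ if necessary. A trapezoid is an additional component of $U$, on which $\sigma$ does not act. A straight cut contributes $\sum_{m\ge1}\gamma_m((\coth\gamma_m\ell)^{\pm1}-1)|f_m|^2$ to $V$, and the $m$-th coefficient is $O(m\eps^m)$ because $\ell\ge R/2$. On the terminal arm, the value $g_1$ of the Green function at $A_0$ is replaced by
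\[
\frac{\phi(0)\sin(\kappa R+\vt)}{\kappa\sin(\kappa R+\vt_1+\vt)}=g_1+g_2\tau .
\]
So guided modes correspond to square-summable null vectors of
\[
M=E-H-\tau\Pi+W .
\]
Here the chain starts at $A_0$, $\Pi$ is the projection on $A_0$, and $W=O(\eps)$ is given by \eqref{W}. The entries of $W$ are holomorphic in $E$, and in $\beta$ near the real axis. They are real for real parameters, because the horizontal line through any vertex is a mirror line. Between the columns $i$ and $j$, they differ from the entries of the periodic problem by $O(\eps\,20^{-i-j})$, since only those terms of the Neumann series which reach the terminal arms are changed.

\paragraph{Step 2. The evanescent interaction.}
Up to $O(\eps^2)$, every term of $V$ contains a coefficient $u_{j,1}$ of an $A$-junction. Let $\xi$ be supported on the $A$-points. By \eqref{P}, on an $A$-junction $P\xi$ is a multiple of $\cE(1,1,1)$, up to $O(\kappa\tau)$ at $A_0$. This function is even on each side, so its coefficients $u_{j,1}$ vanish. Hence the block of $W$ between $A$-points satisfies
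\begin{equation}\label{WAA}
W_{AA}=O(\eps^2+\eps|\tau|).
\end{equation}

We now compute $\psi^{\sf T}W\psi$ at $E=0$, for $\beta\in\cI_+$. We may drop the correction $g_2\tau$ in $P$ and $\cK$, at the cost of $O(\eps\tau_0)=O(\varsigma^3)$. By symmetry, $(\cE f)_{j,1}=p\,(f_{j+1}-f_{j-1})$ for a real number $p$. For a given $A$-junction, let $o_j$ be the coefficient of $e_1$ in $P\psi$ at the far end of its $j$-th arm. It is $pg_2$ times the difference of the values of $\psi$ at the two other neighbours of that end. On a terminal arm, $o_j=0$.

By \eqref{V}, up to $O(\kappa\eps^2)$ the source $VP\psi$ is supported on the $A$-junctions. There it is the functional $u\mapsto2\gamma_1\eps\sum_jo_ju_{j,1}$. The operator $\cK$ does not couple distinct $A$-junctions. The matrix of $G_0+g_1\cE\cE^{\sf T}$ on the three functionals $u\mapsto u_{j,1}$ is real, symmetric and invariant under rotation. Call $G$ its diagonal entry and $G'$ its off-diagonal entry. Then \eqref{W} gives
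\begin{equation}\label{second}
\psi^{\sf T}W\psi=\frac{V(P\psi)}{g_2}-\frac{4\gamma_1^2\eps^2}{g_2}\sum_A\Big[(G-G')\sum_j|o_j|^2+G'\Big|\sum_jo_j\Big|^2\Big]+O(\varsigma^3).
\end{equation}

In $V(P\psi)$ and in $\sum|o_j|^2$, group the arms by their $B$-junction. Each group is a permutation-invariant Hermitian form in the three neighbouring values of $\psi$. These values sum to zero, so the form is a fixed multiple of the sum of their squared moduli. Every $A$-point belongs to three groups, except $A_0$, which belongs to two. The terminal arm contributes a multiple of $\psi_{A_0}^2=1-s$. So all these terms are combinations of $1$ and $1-s$. (In the same way, second-neighbour hopping in graphene acts as an edge potential \cite{Sasaki}.)

The remaining term behaves differently. The sum $\sum_jo_j$ is $pg_2$ times the alternating sum of $\psi$ around the six nearest $A$-points. At $A_0$, the two points on the left are missing. Thus
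\[
\Big|\sum_jo_j\Big|^2=p^2g_2^2\,(1-s)(4-s)\times\begin{cases}4s&\text{at }A_0,\\(2s+1)^2s^{k-1}&\text{at }A_k,\ k\ge1.\end{cases}
\]
The sum over all columns is $p^2g_2^2$ times
\[
(4-s)(1+8s)=27-23(1-s)+8s(1-s).
\]
We conclude that, at $E=0$,
\begin{equation}\label{mean}
\psi^{\sf T}W\psi=c_1+c_2(1-s)+\chi\,s(1-s)+O(\varsigma^3),\qquad\chi=-32\gamma_1^2G'p^2g_2\,\eps^2 .
\end{equation}
The numbers $c_1,c_2=O(\eps^2)$ are real, continuous in $t$ and independent of $\beta$.

\paragraph{Step 3. Away from $\beta=1/3$.}
Fix $\beta_1>1/3$ and let $\beta\in[\beta_1,1/2]$. We apply \eqref{LS} with $\mathsf B=E-\tau\Pi+W$. By \eqref{WAA}, $\mathsf B\psi$ is $O(|E|+\varsigma^2)$ on the $A$-points. It is $O(\eps)$ on the $B$-points. As $H_\perp^{-1}$ exchanges the sublattices, the second term of \eqref{LS} is $O(\varsigma|E|+(|E|+\varsigma)^3)$. By \eqref{mean}, the equation is
\[
\big(1-\tau_1(1-s)\big)E+c_1-(1-s)(\tau_0-c_2-\chi s)+O(E^2+\varsigma|E|+\varsigma^3)=0 .
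\]
By Rouch\'e's theorem it has exactly one root $E(\beta)$ in a small fixed disc. This root is real, continuous in $t$, and $O(\varsigma^2)$. Put $\hat\tau=\tau_0-c_2-\tau_1c_1$ and
\[
\mathcal R(\beta)=\big(1-\tau_1(1-s)\big)(E(\beta)+c_1)-(1-s)(\hat\tau-\chi s).
\]
We have shown that $\mathcal R=O(\varsigma^3)$ on $[\beta_1,1/2]$.

\paragraph{Step 4. Continuation through $\beta=1/3$.}
For complex $\beta$ near $1/3$, we look for a solution of $M\xi=0$ of the form
\[
(\xi_{A_j},\xi_{B_j})=z^j(1,\zeta)+\varphi_j,
\]
with $z$ near $-1$ and $\varphi$ in the Banach space $\mathcal B$ with norm $\sup_j4^j|\varphi_j|$. The periodic problem has the symbol
\[
\hat M(z)=\begin{pmatrix}E&-r-1/z\\-r-z&E\end{pmatrix}+O(\eps).
\]
By Step 1, it suffices to solve
\begin{equation}\label{ift}
\hat M(z)\binom1\zeta=0,\qquad M\varphi+(\zeta/z-\tau)\mathbf 1_{A_0}+F=0 .
\end{equation}
Here $F\in\mathcal B$ is the boundary term produced by $W$. It is $O(\eps)$, holomorphic in all variables, and affine in $\zeta$.

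If $W$ and $\tau_0$ are dropped, \eqref{ift} has the solution $(E,z,\zeta,\varphi)=(0,-r,0,0)$. At $r=1$, its linearisation there is
\[
(\dot E,\dot z,\dot\zeta,\dot\varphi)\mapsto\big(\dot E,\,-\dot z,\,-H\dot\varphi-(\dot\zeta+\tau_1\dot E)\mathbf 1_{A_0}\big).
\]
This map is invertible. Indeed, the left shift has norm $1/4$ on $\mathcal B$, so the rows other than $A_0$ determine $\dot\varphi$, and the row $A_0$ then determines $\dot\zeta$. By the implicit function theorem, \eqref{ift} has a unique solution in a fixed neighbourhood of that point, for $\beta$ in a fixed complex disc $\mathcal U$ centred at $1/3$. This solution is holomorphic in $\beta$ and real for real $\beta$. It satisfies $|E|+|z+r|=O(\varsigma)$.

For $\beta=1/3$, the value $z=-1$ corresponds to $\kg=(1/\sqrt3,1/3)\in\Kg+\Lambda^*$. So $\hat M(-1)=0$ at $E=E_D$. With these values, the second equation of \eqref{ift} can be solved for small $(\zeta,\varphi)$. By uniqueness, $E(1/3)=E_D$ and $z(1/3)=-1$.

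Schwarz's lemma now gives $z=-r+O(\varsigma|\beta-\frac13|)$. Hence $|z|<1$ for real $\beta>1/3$ in $\mathcal U$, and $\xi$ gives a guided mode. For $\beta\ge\beta_1$, the value $E$ is therefore the root found in Step 3.

So $\mathcal R$ extends to a bounded holomorphic function on $\mathcal U$, which is $O(\varsigma^3)$ on the slit $\mathcal U\cap[\beta_1,\infty)$. Choose $\beta_1$ so close to $1/3$ that this slit has harmonic measure at least $5/6$ at every point with $|\beta-\frac13|\le2(\beta_1-\frac13)$. This choice does not depend on $\delta$. By the two-constants theorem, $\mathcal R=O(\varsigma^{5/2})$ on that small disc.

Now $\mathcal R(1/3)=E_D+c_1$. Apply Schwarz's lemma to the function $\mathcal R(\beta)-(1-\tau_1(1-s))\mathcal R(1/3)$, and use Step 3 for $\beta\ge\beta_1$. We obtain, for all $\beta\in\cI_+$,
\begin{equation}\label{final}
E(\beta)-E_D=\frac{1-s}{1-\tau_1(1-s)}\big(\hat\tau-\chi s+O(\varsigma^{5/2})\big).
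\end{equation}

\paragraph{Step 5. The constant.}
As $\delta\to0$, we have $g_2\sim(-1)^n\kappa\ell_1^2$, $\kappa\sim2\delta\omega_n^*/\pi$ and $\eps^2\sim e^{2\pi L-\pi L/\delta}$. Lemma~\ref{l:const} gives $\chi\sim32(-1)^n\kappa\eps^2\Gamma^{-4}$, where $\Gamma^4=27e^{\pi L}$. Hence
\[
(-1)^n\frac{2\omega_n^*}{3L}\,\chi\sim\lambda_n^*\varpi_\delta .
\]
Put $\eta_\delta=(-1)^{n+1}2\hat\tau/(3L\omega_n^*)$. Since $\hat\tau=\tau_0+O(\eps^2)$, this function has the stated properties, and $\varsigma^{5/2}=o(|\eta_\delta|+\varpi_\delta)$. So \eqref{final} and \eqref{dE} give \eqref{curve}. The eigenvalue is within $o(|\beta-\frac13|)$ of $\lambda_{n,\delta}$, so it lies in the gap by \eqref{nofold}. The statement on the width follows by evaluating \eqref{curve} at $s=0$, at $s=1/2$ and as $s\to1$. \qed

\subsection{Proof of Corollary~\ref{c:opt}}

Apply Theorem~\ref{t:sharp} with $n=0$, $J=D$ and $t^*=L$, so that $\nu=0$. The announced value is $(1+o(1))\lambda_0^*\varpi_\delta/4$. It is attained at a zero of $\eta_\delta$, since the maximum of $s(1-s)$ is $1/4$.

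Conversely, take any cut $t\in[0,2L)$ with a band $\lambda(\cdot)$ of width $O(\varpi_\delta)$. The gap closes at $\beta=1/3$, so $\lambda(\beta)\to\lambda_{0,\delta}$ there. Hence $\lambda(\beta)=\lambda_{0,\delta}+O(\varpi_\delta)$ for all $\beta$.

As the cut runs over $\cT_\delta$, the eigenvalue \eqref{curve} at $\beta=1/2$ takes every value within $c\delta$ of $\lambda_{0,\delta}$. By Theorem~\ref{t:count} with $\cN=1$, each such value belongs to only one cut. Therefore $t\in\cT_\delta$.

By the uniqueness in Step 3, the band is given by \eqref{curve} at $s=0$ and $s=1/2$. The value at $s=0$ shows that $\eta_\delta(t)=O(\varpi_\delta)$. The width is then at least
\[
\lambda|_{s=1/2}-\tfrac12\big(\lambda|_{s=0}+\lambda_{0,\delta}\big)=(1+o(1))\,\lambda_0^*\varpi_\delta/4 .
\]
This proves the corollary. \qed

\appendix
\section{The constants of the junction}

\begin{lemma}\label{l:const}
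Let $\Gamma=3^{3/4}e^{\pi/(4\sqrt3)}$. At $\kappa=0$, with $g_1=1/b(0)$,
\[
\ell_1=\log\frac\Gamma2,\qquad p^2=\frac1{2\Gamma^2\ell_1^2},\qquad G'=-\frac2{\Gamma^2}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal Y$ be the union of $T$ and three half-strips, and write $Z=X+iY$ in each strip. Let $\zeta$ map $\mathcal Y$ conformally onto the upper half-plane, sending the ends $0,1,2$ to $\infty,-1,1$. The rotation of $\mathcal Y$ becomes $\zeta\mapsto(\zeta+3)/(1-\zeta)$. By symmetry, the three corners, of angle $4\pi/3$, go to $0$ and $\pm3$. In strip $0$, the Schwarz--Christoffel formula and the substitution $v^3=1-9/w^2$ give, for $\zeta>3$,
\[
Z=\int_3^\zeta\frac{(w^3-9w)^{1/3}}{w^2-1}\,dw=\frac32\int_0^{(1-9/\zeta^2)^{1/3}}\Big(\frac1{1-v^3}-\frac8{8+v^3}\Big)dv .
\]
As $\zeta\to\infty$, the integrals of the two fractions are, up to $O(\zeta^{-2})$,
\[
\frac23\log\zeta-\frac16\log3+\frac\pi{6\sqrt3}\qquad\text{and}\qquad\frac13\log3+\frac\pi{3\sqrt3}.
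\]
So $Z=\log(\zeta/\Gamma)+O(\zeta^{-2})$. Using the rotation, we find
\begin{align*}
\zeta&=\Gamma e^{Z}+O(e^{-X})&&\text{in strip }0,\\
\zeta&=\mp1-\tfrac4\Gamma e^{-Z}+O(e^{-2X})&&\text{in strips }1,2.
\end{align*}

The function $\log|(\zeta-1)/(\zeta+1)|$ is harmonic and satisfies the Neumann condition. In strips $1$ and $2$ it equals $\pm(X+\log(\Gamma/2))+o(1)$. In strip $0$ it equals $-\frac2\Gamma e^{-X}\cos Y+O(e^{-2X})$. Hence $1/b(0)=\log(\Gamma/2)$, and the restriction of this function to $T$ is $\sqrt\pi\,\ell_1\,\cE(0,1,-1)$. Comparing the coefficients of $e_1$ on side $0$ gives
\[
2p\sqrt\pi\,\ell_1=-\frac2\Gamma\sqrt{\frac\pi2},
\]
which is the stated value of $p^2$.

Finally, $G_0+\cE\cE^{\sf T}/b$ is the inverse of $\jf+\frac b3|\sigma\cdot|^2$. Let $u$ be the image of the functional $v\mapsto v_{0,1}$ under this inverse. Testing with constants gives $\sigma u=0$. So $\jf(u,v)=v_{0,1}$ for all real $v$, and this determines $u$ up to a constant.

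The harmonic function $\tilde u=\sqrt{2/\pi}\,\Gamma^{-1}\re\zeta$ satisfies the Neumann condition and is bounded in strips $1$ and $2$. In strip $0$, the difference $\tilde u-e^Xe_1$ decays. Green's formula on $T$ gives $\jf(\tilde u,v)=2v_{0,1}$. Therefore $G'=u_{1,1}=\tilde u_{1,1}/2=-2/\Gamma^2$.
\end{proof}

\end{document}
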